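\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\indicator}{\mathbf 1}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\C}{\operatorname{C}}

\begin{document}
\allowdisplaybreaks

\title[Local boundedness for kinetic equations with $p$-growth]
{A Short Proof of Local Boundedness for Kinetic Diffusion Equations with $p$-Growth}
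\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Dietert, Niebel and
  Zacher that nonnegative subsolutions to kinetic diffusion equations with
  $p$-growth are locally bounded. It rests on one Poincar\'e inequality,
  obtained by integrating by parts against an explicit weight and applied at a
  scale that depends on the level. The proof covers every $p>1$ with
  $\frac{2d}{d+1}\le p\le 2+\frac2d$. This range is larger than the known one
  and is optimal for subsolutions. The kinetic Gagliardo--Nirenberg inequality
  follows as well, with fewer restrictions on the exponents.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns upper bounds for subsolutions $f=f(t,x,v)$ of
\begin{equation}\label{eq:main}
  (\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot A(t,x,v,f,\nabla_v f)
\end{equation}
in an open subset of $\R\times\R^d\times\R^d$. Here $A$ is a Carath\'eodory
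field such that, for fixed $p\in(1,\infty)$ and $\lambda,\Lambda>0$,
\begin{equation}\label{eq:bounds}
  A(t,x,v,\eta,\xi)\cdot\xi\ge\lambda|\xi|^p,\qquad
  |A(t,x,v,\eta,\xi)|\le\Lambda|\xi|^{p-1}
\end{equation}
for almost every $(t,x,v)$ and all $(\eta,\xi)$. The model case
$A=|\xi|^{p-2}\xi$ is the kinetic $p$-Laplace equation.

\medskip

For linear equations with rough coefficients, local boundedness goes back to
Pascucci and Polidoro \cite{PP}, who used Kolmogorov's fundamental solution; see
\cite{GIMV,GM} for the later theory and \cite{GN} for nonlinear equations with
$p=2$. The case $p\ne2$ is due to Dietert, Niebel and Zacher
\cite[Theorem~1.1]{DNZ}, in the range $2-\frac2{3d+2}<p<2+\frac2d$. They adapt
the logarithmically oscillating trajectories of \cite{DMNZ} to the exponent $p$,
estimate the resulting kernels in weak Lebesgue spaces, and deduce a global
embedding from the weak Young inequality. The embedding is then localised and
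used in two De~Giorgi iterations, one for $p\ge2$ and one for $p<2$. Niebel
\cite{N} has extended the embedding to nonlocal diffusion by the same type of
trajectories. We know of no other proof of local boundedness for $p\neq2$.

\medskip

We give an elementary proof of the following statement. It contains
\cite[Theorem~1.1]{DNZ}, because $\frac{2d}{d+1}=2-\frac2{d+1}<2-\frac2{3d+2}$.

\begin{theorem}\label{thm:main}
  Let $p>1$ satisfy
  \begin{equation}\label{eq:range}
    \frac{2d}{d+1}\le p\le 2+\frac2d .
  \end{equation}
  Then weak subsolutions to \eqref{eq:main}, in the sense of
  Definition~\ref{def:weak}, are locally bounded from above. In particular,
  nonnegative weak subsolutions in
  $\L^\infty_t\L^2_{x,v}\cap\L^p_{t,x}\H^{1,p}_v$ are locally bounded.
\end{theorem}

The quantitative versions \cite[Theorems~6.1 and~6.2]{DNZ} are recovered too,
as the single Theorem~\ref{thm:intrinsic}.

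The proof begins with a Poincar\'e inequality that has a free time scale $\tau$
and a free velocity scale $\rho$. The paths behind it are polynomial and do not
depend on $p$. They are not tangent to the vector fields
$\partial_t+v\cdot\nabla_x$ and $\nabla_v$, but on average their defect is a
velocity derivative. We estimate each level set $\{f>\ell\}$ with its own pair
$(\tau,\rho)$ and integrate in $\ell$. This gives a contraction for the
truncated energies, by the same computation for $p<2$ and $p\ge2$. No kernel
estimates, convolution inequalities or embedding theorems are used, and the only
cutoff function is the one in the energy estimate.

Although Theorem~\ref{thm:main} does not rely on it, the embedding
\cite[Theorem~1.2]{DNZ} follows in a few more lines. Its hypothesis
$q>\max\{2,p,\mu\}$ can be weakened to $q\ge2$.

\begin{theorem}\label{thm:GN}
  Let $p,\mu\in(1,\infty)$ and $q\in[2,\infty)$ be related by
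  \begin{equation}\label{eq:q}
    \frac{4d+2}{q}=\frac{3d+1}{p}+\frac{d+1}{\mu}-1 .
  \end{equation}
  Suppose that $f\in\L^2(\R^{1+2d})$, $\nabla_vf\in\L^p(\R^{1+2d})$,
  $S\in\L^\mu(\R^{1+2d};\R^d)$, and
  $(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot S$ in distributions. Then
  \[
    \norm{f}_{\L^q}\le C(d,p,\mu)\,
    \norm{\nabla_vf}_{\L^p}^{\frac{3d+1}{4d+2}}\,
    \norm{S}_{\L^\mu}^{\frac{d+1}{4d+2}} .
  \]
\end{theorem}

The range in Theorem~\ref{thm:main} cannot be enlarged.

\begin{theorem}\label{thm:sharp}
  If $p>1$ violates \eqref{eq:range}, the kinetic $p$-Laplace equation has a
  nonnegative weak subsolution in
  $\L^\infty_t\L^2_{x,v}\cap\L^p_{t,x}\H^{1,p}_v$ that is not locally bounded.
\end{theorem}

\begin{remark}[Scaling considerations]
  The energy estimate involves both $f^2$ and $f^p$, so we work in $\L^m$ with
  $m=\max\{2,p\}$. At height $\ell$ the equation links the two scales by
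  $\tau=\ell^{2-p}\rho^p$. The largest such scales that stay bounded as
  $\ell\to\infty$ are $\rho\approx\ell^{1-m/p}$ and $\tau\approx\ell^{2-m}$. A
  bump of height $\ell$ on a cylinder of this size contributes
  $\ell^m\tau^{d+1}\rho^{2d}\approx\ell^\kappa$ to $\int f^m$, where
  \begin{equation}\label{eq:kappa}
    \kappa:=m-(d+1)(m-2)-2d\Bigl(\frac mp-1\Bigr)
    =\begin{cases}
      2d+2-dp   & \text{if }p\ge2, \\
      2d+2-4d/p & \text{if }p\le2.
    \end{cases}
  \end{equation}
  Condition \eqref{eq:range} says exactly that $\kappa\ge0$, and it is used only
  in this form.
\end{remark}

\begin{remark}[Origin of the ideas]
  The cylinders, the intrinsic factor $K^{2-p}$ and the energy estimate are
  those of \cite{DNZ}; the cutoff along the transport flow is credited there to
  \cite{DH}. Averaging over backward paths, and removing the divergence by an
  integration by parts in the path parameters, comes from the trajectory method
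  \cite{GM,NZ,ADGLMR,DMNZ}. Our weight is a compactly supported substitute for
  Kolmogorov's kernel \cite{K}. Letting the smoothing scale depend on the level
  is the pseudo-Poincar\'e method for Sobolev inequalities \cite{L,SC}, and the
  splitting at each level is the one in Marcinkiewicz's interpolation theorem.
  The iteration is De~Giorgi's. That the range of $p$ might improve for local
  estimates was anticipated in \cite[Remark~1.4]{DNZ} and \cite{N}. What we add
  is the computation in Lemma~\ref{lem:poincare} and the two-scale level-set
  argument of Proposition~\ref{prop:gain}.
\end{remark}

We do not revisit the transfer of regularity in \cite{DNZ}, and
Theorem~\ref{thm:sharp} makes no claim about solutions.

Section~\ref{sec:traj} contains the Poincar\'e inequality. Section~\ref{sec:gain}
turns it into an integral estimate and derives Theorem~\ref{thm:GN}. After the
energy estimate in Section~\ref{sec:energy}, Theorem~\ref{thm:main} is proved in
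Section~\ref{sec:bdd}. The examples for Theorem~\ref{thm:sharp} are in
Section~\ref{sec:examples}.

\subsection*{Notation}
We write $z=(t,x,v)$, $\T=\partial_t+v\cdot\nabla_x$, $p'=p/(p-1)$ and
$m=\max\{2,p\}$. The mean over a set is $\fint$, and $B_r$ is the ball of radius
$r$ about the origin of $\R^d$. Differential inequalities between nonsmooth
functions are meant in distributions. Constants $c,C>0$ depend only on $d$,
$\lambda$, $\Lambda$ and the integrability exponents.

\section{Averaged kinetic trajectories}\label{sec:traj}

\subsection{Mollification}\label{sec:moll}

Left and right translations for the kinetic group law
\[
  (t,x,v)\circ(t',x',v')=(t+t',\,x+x'+t'v,\,v+v')
\]
preserve Lebesgue measure. By the chain rule, left translations
$z\mapsto\zeta\circ z$ commute with $\T$ and $\nabla_v$. For a standard
nonnegative mollifier $J_\eps$ on $\R^{1+2d}$ and $g\in\L^1_\loc(\Omega)$, put
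\[
  g_\eps(z)=\int g(\zeta\circ z)J_\eps(\zeta)\dx\zeta
  =\int g(\zeta)J_\eps(\zeta\circ z^{-1})\dx\zeta .
\]
Near any compact subset of the open set $\Omega$, this function is defined and
smooth for small $\eps$. If $g\in\L^q_\loc$ with $q<\infty$, then $g_\eps\to g$
in $\L^q_\loc$. As $g_\eps$ is an average of left translates, we have
$\nabla_vg_\eps=(\nabla_vg)_\eps$, and $\T g\le\nabla_v\cdot S$ implies
$\T g_\eps\le\nabla_v\cdot S_\eps$ pointwise.

\subsection{The paths}

Define
\[
  E=\{(a,b)\in\R^{2d}:|a|^2+|2b-3a|^2\le1\},\qquad D=[0,1]\times E .
\]
On $E$ we have $|a|\le1$ and $|b|\le2$. Given scales $\tau,\rho>0$ and a
starting point $z=(t,x,v)$, let
\begin{equation}\label{eq:paths}
  \gamma_z(s,a,b)
  =\bigl(t-\tau s^2,\ x-\tau s^2v-\tau\rho s^3a,\ v+\rho sb\bigr),
  \qquad(s,a,b)\in D .
\end{equation}
For open sets $U\subset\Omega$, we call $(\tau,\rho)$ \emph{admissible} if
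$\gamma_z(D)\subset\Omega$ for every $z\in U$. Two properties will be used.
\begin{enumerate}
  \item[\textbf{(P1)}] For fixed $(s,a,b)$, the map $z\mapsto\gamma_z(s,a,b)$ is
        a right translation. Hence, for admissible scales and measurable $F\ge0$,
        \[
          \int_U\Bigl(\fint_DF\circ\gamma_z\Bigr)\dx z\le\int_\Omega F .
        \]
  \item[\textbf{(P2)}] For fixed $z$, the map $\gamma_z$ is injective on
        $\{s>0\}$. Its Jacobian matrix is triangular, with determinant of modulus
        $2\tau^{d+1}\rho^{2d}s^{4d+1}$.
\end{enumerate}

\subsection{A Poincar\'e inequality with two scales}

\begin{lemma}\label{lem:poincare}
  Let $(\tau,\rho)$ be admissible for $U\subset\Omega$, and let $1\le q<\infty$.
  Suppose that $g\in\L^q(\Omega)$, that $\nabla_vg,S\in\L^1_\loc(\Omega;\R^d)$,
  and that $\T g\le\nabla_v\cdot S$ in $\Omega$. Then, for almost every $z\in U$,
  \begin{equation}\label{eq:poincare}
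    g(z)\le\frac{C_0\norm{g}_{\L^q(\Omega)}}{(\tau^{d+1}\rho^{2d})^{1/q}}
    +C_0\fint_D\Bigl(\rho|\nabla_vg|+\frac\tau\rho|S|\Bigr)\circ\gamma_z ,
  \end{equation}
  where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
  Put $\omega=(1-|a|^2-|2b-3a|^2)_+$. Let $\psi=c_d\,\omega^2$ have integral one
  over $\R^{2d}$, and let $\Psi=c_d\,\omega^3/12$. Then $\psi\in\C^1$ and
  $\Psi\in\C^2$ are supported in $E$, and
  \begin{equation}\label{eq:weight}
    (2b-3a)\,\psi=-\nabla_b\Psi .
  \end{equation}

  Assume first that $g$ and $S$ are smooth. Fix $z$ and write
  $\bar F=F\circ\gamma_z$ for any function $F$. The chain rule gives
  \begin{gather*}
    \nabla_a\bar g=-\tau\rho s^3\,\overline{\nabla_xg},\qquad
    \nabla_b\bar g=\rho s\,\overline{\nabla_vg},\qquad
    \nabla_b\cdot\bar S=\rho s\,\overline{\nabla_v\cdot S},\\
    \partial_s\bar g=-2\tau s\,\overline{\T g}
    +\tau\rho s^2(2b-3a)\cdot\overline{\nabla_xg}
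    +\rho\,b\cdot\overline{\nabla_vg}.
  \end{gather*}
  For $s>0$, multiply the last identity by $\psi$ and integrate in $(a,b)$. The
  first term satisfies
  \[
    -2\tau s\int_E\psi\,\overline{\T g}
    \ge-\frac{2\tau}\rho\int_E\psi\,\nabla_b\cdot\bar S
    =\frac{2\tau}\rho\int_E\nabla_b\psi\cdot\bar S .
  \]
  In the second term, \eqref{eq:weight} and two integrations by parts exchange
  the $x$-derivative for a $v$-derivative:
  \[
    \tau\rho s^2\int_E\psi\,(2b-3a)\cdot\overline{\nabla_xg}
    =\frac1s\int_E\nabla_b\Psi\cdot\nabla_a\bar g
    =\frac1s\int_E\nabla_a\Psi\cdot\nabla_b\bar g
    =\rho\int_E\nabla_a\Psi\cdot\overline{\nabla_vg}.
  \]
  Therefore $G(s)=\int_E\psi\,\bar g$ satisfies $G(0)=g(z)$ and
  \[
    G'(s)\ge-C\int_E\Bigl(\rho\,|\overline{\nabla_vg}|
    +\frac\tau\rho\,|\bar S|\Bigr).
  \]
  Integrate from $0$ to $s$ and average over $s\in[\frac12,1]$. With
  $D'=[\frac12,1]\times E$, this yields
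  \begin{equation}\label{eq:pre}
    g(z)\le C\fint_{D'}|g|\circ\gamma_z
    +C\fint_D\Bigl(\rho|\nabla_vg|+\frac\tau\rho|S|\Bigr)\circ\gamma_z .
  \end{equation}

  In general, apply \eqref{eq:pre} to $g_\eps$ and $S_\eps$. Paths starting in a
  compact subset of $U$ remain in a compact subset of $\Omega$, so by (P1) all
  terms converge in $\L^1_\loc(U)$. Thus \eqref{eq:pre} holds almost everywhere.
  Finally, Jensen's inequality and (P2) give
  \[
    \Bigl(\fint_{D'}|g|\circ\gamma_z\Bigr)^q
    \le\fint_{D'}|g|^q\circ\gamma_z
    \le\frac{C}{\tau^{d+1}\rho^{2d}}\int_\Omega|g|^q .\qedhere
  \]
\end{proof}

\begin{remark}
  In the variables $(a,b)$, and for $\tau=\rho=1$, Kolmogorov's kernel is a
  multiple of $\exp(-\frac34|a|^2-\frac14|2b-3a|^2)$. The proof retains only its
  property \eqref{eq:weight}. The compact support of $\psi$ is what makes
  \eqref{eq:poincare} a local estimate.
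\end{remark}

\section{Gain of integrability}\label{sec:gain}

We now let the scales depend on the level.

\begin{proposition}\label{prop:gain}
  Let $p,\mu,q\in(1,\infty)$. There are $c,C>0$, depending only on $d,p,\mu,q$,
  with the following property. Let $U\subset\Omega$ be open, and let
  $g\in\L^q(\Omega)$ satisfy $\T g\le\nabla_v\cdot S$ with
  $\nabla_vg\in\L^p(\Omega)$ and $S\in\L^\mu(\Omega)$. Let $\alpha,\beta>0$ and
  $h\ge0$. Suppose that for every $\ell>h$ the scales
  \[
    \rho_\ell=\alpha\,\ell^{1-\frac qp},\qquad
    \tau_\ell=\alpha\beta\,\ell^{2-\frac qp-\frac q\mu}
  \]
  are admissible and satisfy
  \begin{equation}\label{eq:small}
    \int_\Omega|g|^q\le c\,\ell^q\tau_\ell^{d+1}\rho_\ell^{2d}.
  \end{equation}
  Then
  \[
    \int_U(g-h)_+^q\le
    C\int_\Omega\bigl(\alpha^p|\nabla_vg|^p+\beta^\mu|S|^\mu\bigr).
  \]
\end{proposition}

\begin{proof}
  Take $c=(2C_0)^{-q}$ and set $X_1=6C_0\alpha|\nabla_vg|$,
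  $X_2=6C_0\beta|S|$ and
  \[
    W_\ell=(\ell^{-q/p}X_1-1)_++(\ell^{-q/\mu}X_2-1)_+ .
  \]
  Fix $\ell>h$ and use Lemma~\ref{lem:poincare} with the scales
  $(\tau_\ell,\rho_\ell)$. By \eqref{eq:small}, the first term on the right of
  \eqref{eq:poincare} is at most $\ell/2$. Moreover,
  $\rho_\ell/\ell=\alpha\ell^{-q/p}$ and
  $\tau_\ell/(\rho_\ell\ell)=\beta\ell^{-q/\mu}$. So at almost every $z\in U$
  with $g(z)>\ell$,
  \[
    3<\fint_D\bigl(\ell^{-q/p}X_1+\ell^{-q/\mu}X_2\bigr)\circ\gamma_z
    \le2+\fint_DW_\ell\circ\gamma_z .
  \]
  Integrating over these $z$ and using (P1), we obtain
  $|U\cap\{g>\ell\}|\le\int_\Omega W_\ell$. For any number $X\ge0$,
  \[
    \int_0^\infty q\ell^{q-1}(\ell^{-q/p}X-1)_+\dx\ell
    =\int_0^{X^p}(y^{-1/p}X-1)\dx y=\frac{X^p}{p-1},
  \]
  and likewise with $\mu$ in place of $p$. Hence, by Fubini's theorem,
  \[
    \int_U(g-h)_+^q
    \le\int_h^\infty q\ell^{q-1}\,|U\cap\{g>\ell\}|\dx\ell
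    \le\int_\Omega\Bigl(\frac{X_1^p}{p-1}+\frac{X_2^\mu}{\mu-1}\Bigr).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GN}]
  Mollification preserves the equation, does not increase
  $\norm{\nabla_vf}_{\L^p}$ or $\norm S_{\L^\mu}$, and maps $\L^2$ into
  $\L^2\cap\L^\infty\subset\L^q$. By Fatou's lemma we may thus assume
  $f\in\L^q$, and by homogeneity $\norm f_{\L^q}=1$.

  Let $c,C$ be as in Proposition~\ref{prop:gain} and fix $\delta>0$ with
  $2C(\delta^p+\delta^\mu)<1$. Given $M>\norm{\nabla_vf}_{\L^p}$ and
  $N>\norm S_{\L^\mu}$, take $\alpha=\delta/M$, $\beta=\delta/N$, $h=0$ and
  $U=\Omega=\R^{1+2d}$. By \eqref{eq:q},
  \[
    \ell^q\tau_\ell^{d+1}\rho_\ell^{2d}=\alpha^{3d+1}\beta^{d+1}
    \qquad\text{for all }\ell>0 .
  \]
  If \eqref{eq:small} held, the proposition applied to $f$ and $-f$ would give
  $1\le2C(\delta^p+\delta^\mu)$. So it fails, which means that
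  $M^{3d+1}N^{d+1}>c\,\delta^{4d+2}$. Now let $M$ and $N$ decrease to the two
  norms.
\end{proof}

\section{Intrinsic scaling and energy estimate}\label{sec:energy}

\subsection{Cylinders}

We use the interiors of the cylinders of \cite{DNZ}, namely
\[
  Q_{\theta,R}=\{-\theta R^p<t<0,\ |x-tv|<\theta R^{1+p},\ |v|<R\},
  \qquad Q_{\theta,R}(z_0)=z_0\circ Q_{\theta,R}.
\]
The iteration runs on the sets
\[
  U_r=\{-r<t<0,\ |x-tv|<r,\ |v|<r\},\qquad1\le r\le2,
\]
for which $U_1=Q_{1,1}$ and $U_2\subset Q_{1,2}$. If $1\le r<r+h\le2$, then
\begin{equation}\label{eq:adm}
  \text{all scales }\tau,\rho\le h/10\text{ are admissible for }
  U_r\subset U_{r+h}.
\end{equation}
Indeed, let $z\in U_r$ and $(t',x',v')=\gamma_z(s,a,b)$. Then
$0\le t-t'\le\tau$ and $|v'-v|\le2\rho$. Since $|t'|\le2$, also
$|(x'-t'v')-(x-tv)|=|\tau\rho s^3a+t'\rho sb|\le5\rho$.

\subsection{Weak subsolutions}

\begin{definition}\label{def:weak}
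  A \emph{weak subsolution} to \eqref{eq:main} in an open set $\Omega$ is a
  function $f\in\L^m_\loc(\Omega)$ with $\nabla_vf\in\L^p_\loc(\Omega)$ such
  that $\T f\le\nabla_v\cdot S$ in $\Omega$, where $S=A(t,x,v,f,\nabla_vf)$.
\end{definition}

This includes the subsolutions of \cite[Definition~5.2]{DNZ}, which lie in
$\L^\infty_t\L^2_{x,v}\cap\L^p$ and hence in $\L^m_\loc$. No sign is imposed on
$f$. Subtracting a constant from $f$ gives a subsolution for another field that
satisfies \eqref{eq:bounds}. The same is true, for $K,R>0$, of
\begin{equation}\label{eq:scaling}
  u(t,x,v)=K^{-1}f\bigl(z_0\circ(\tau t,\tau Rx,Rv)\bigr),
  \qquad\tau=K^{2-p}R^p .
\end{equation}
Here the gradient is multiplied by $R/K$ and the flux $S$ by
$\tau/(KR)=(R/K)^{p-1}$, so $\lambda$ and $\Lambda$ are unchanged. The change
of variables in \eqref{eq:scaling} maps $Q_{1,r}$ onto $Q_{K^{2-p},rR}(z_0)$.

\subsection{Energy estimate}

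The next lemma is the usual Caccioppoli inequality; compare
\cite[Lemma~5.5]{DNZ}. We include the regularisation that justifies it.

\begin{lemma}\label{lem:energy}
  Let $f$ be a weak subsolution in $U_2$. For $k\in\R$ put $w=(f-k)_+$ and
  $S_k=\indicator_{\{f>k\}}S$. Then
  \begin{equation}\label{eq:trunc}
    \T w\le\nabla_v\cdot S_k,\qquad|S_k|\le\Lambda|\nabla_vw|^{p-1},
  \end{equation}
  and, for $1\le r<r+h\le2$,
  \begin{equation}\label{eq:energy}
    \int_{U_r}|\nabla_vw|^p\le C\int_{U_{r+h}}\bigl(h^{-1}w^2+h^{-p}w^p\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  \textbf{Step 1. Chain rule.}
  Let $F\colon\R\to\R$ be smooth with $F'\ge0$ and $F''$ bounded. Multiply
  $\T f_\eps\le\nabla_v\cdot S_\eps$ by $F'(f_\eps)$. Locally, $f_\eps\to f$ in
  $\L^2\cap\L^p$, $\nabla_vf_\eps\to\nabla_vf$ in $\L^p$, and $S_\eps\to S$ in
  $\L^{p'}$. Passing to the limit along an almost everywhere convergent
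  subsequence gives
  \[
    \T F(f)+F''(f)\,S\cdot\nabla_vf\le\nabla_v\cdot\bigl(F'(f)S\bigr).
  \]
  Let $H_j$ be smooth and nondecreasing, equal to $0$ on $(-\infty,k]$ and to
  $1$ on $[k+1/j,\infty)$. We use this inequality twice, with $F=0$ on
  $(-\infty,k]$, and let $j\to\infty$ by dominated convergence. Recall that
  $\nabla_vw=\indicator_{\{f>k\}}\nabla_vf$. For $F'=H_j$, the term with $F''$ is
  nonnegative and may be dropped, which gives \eqref{eq:trunc}. For $F''=H_j$ we
  get
  \begin{equation}\label{eq:square}
    \tfrac12\T(w^2)+\lambda|\nabla_vw|^p\le\nabla_v\cdot(wS_k).
  \end{equation}

  \textbf{Step 2. Testing.}
  Let $\chi=\chi_0(t,x-tv,v)$, where $0\le\chi_0\le1$ is smooth, compactly
  supported in $(-r-h,r+h)\times B_{r+h}\times B_{r+h}$, equal to $1$ on
  $(-r,r)\times B_r\times B_r$, and $|\nabla\chi_0|\le C/h$. Then
  $|\T\chi|+|\nabla_v\chi|\le C/h$. Let $\vartheta(t)\in[0,1]$ be smooth,
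  nonincreasing and zero near $t=0$. Test \eqref{eq:square} with
  $\vartheta\chi^p\in\C^1_c(U_{r+h})$. As $\vartheta'\le0$,
  \[
    \lambda\int\vartheta\,(\chi|\nabla_vw|)^p
    \le\frac Ch\int_{U_{r+h}}\vartheta\,
    \bigl(w^2+w\,(\chi|\nabla_vw|)^{p-1}\bigr).
  \]
  Absorb the gradient on the right by Young's inequality and let $\vartheta$
  increase to $1$ on $\{t<0\}$.
\end{proof}

\section{Local boundedness of subsolutions}\label{sec:bdd}

\begin{theorem}\label{thm:intrinsic}
  Let $p>1$ satisfy \eqref{eq:range}. There is
  $\eps_0=\eps_0(d,p,\lambda,\Lambda)>0$ with the following property. Let
  $K,R>0$ and $\Theta=K^{2-p}$, and let $f$ be a weak subsolution in
  $Q_{\Theta,2R}(z_0)$ with
  \[
    \fint_{Q_{\Theta,2R}(z_0)}\Bigl(\frac{f_+}K\Bigr)^m\le\eps_0 .
  \]
  Then $f\le K$ almost everywhere in $Q_{\Theta,R}(z_0)$.
\end{theorem}

\begin{proof}
  \textbf{Step 0. Normalisation.}
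  By \eqref{eq:scaling} we may take $K=R=1$ and $z_0=0$. Set
  \[
    Y(k,r)=\int_{U_r}(f-k)_+^m,\qquad\nu=m+4d+2 .
  \]
  Then $Y(0,2)\le|Q_{1,2}|\,\eps_0$, and we must show that $Y(1,1)=0$.

  \textbf{Step 1. Contraction.}
  We claim that there is $\eps_1>0$ such that, for $k\ge0$ and
  $1\le r<r+2h\le2$,
  \begin{equation}\label{eq:contraction}
    Y(k,r+2h)\le\eps_1h^\nu\quad\Longrightarrow\quad
    Y(k+2h,r)\le2^{-\nu}\,Y(k,r+2h).
  \end{equation}
  Write $Y=Y(k,r+2h)$ and $w=(f-k-h)_+$. Where $w>0$ we have $f-k>h$, so
  $w^j\le h^{j-m}(f-k)_+^m$ for $j\in\{2,p\}$. Thus $\int_{U_{r+h}}w^m\le Y$, and
  \eqref{eq:energy} gives
  \begin{equation}\label{eq:grad}
    \int_{U_{r+h}}|\nabla_vw|^p\le Ch^{-m}Y .
  \end{equation}
  In view of \eqref{eq:trunc}, we may use Proposition~\ref{prop:gain} for $g=w$
  and $U_r\subset U_{r+h}$. Choose
  \[
    q=m,\qquad\mu=p',\qquad\alpha=\delta h^{m/p},\qquad\beta=\alpha^{p-1},
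  \]
  with $\delta\in(0,\frac1{10}]$ to be fixed. For $\ell>h$ the scales are
  \[
    \rho_\ell=\delta h\,(h/\ell)^{\frac mp-1},\qquad
    \tau_\ell=\delta^ph^2\,(h/\ell)^{m-2}.
  \]
  Both are at most $h/10$, so they are admissible by \eqref{eq:adm}. With
  $\kappa\ge0$ from \eqref{eq:kappa},
  \[
    \ell^m\tau_\ell^{d+1}\rho_\ell^{2d}
    =\delta^{p(d+1)+2d}\,h^\nu\,(\ell/h)^\kappa
    \ge\delta^{p(d+1)+2d}\,h^\nu .
  \]
  Hence \eqref{eq:small} holds if $Y\le\eps_1h^\nu$, where
  $\eps_1=c\,\delta^{p(d+1)+2d}$. Since $\beta^{p'}=\alpha^p=\delta^ph^m$, the
  proposition, \eqref{eq:trunc} and \eqref{eq:grad} yield
  \[
    Y(k+2h,r)=\int_{U_r}(w-h)_+^m
    \le C\delta^ph^m\int_{U_{r+h}}|\nabla_vw|^p\le C_1\delta^pY ,
  \]
  with $C_1=C_1(d,p,\lambda,\Lambda)$. Fixing $\delta$ so that
  $C_1\delta^p\le2^{-\nu}$ proves \eqref{eq:contraction}.

  \textbf{Step 2. Iteration.}
  Let $k_n=1-2^{-n}$, $r_n=1+2^{-n}$ and $h_n=2^{-n-2}$, so that
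  $k_{n+1}=k_n+2h_n$ and $r_n=r_{n+1}+2h_n$. Choose
  $\eps_0=4^{-\nu}\eps_1/|Q_{1,2}|$. The bound $Y(k_n,r_n)\le\eps_1h_n^\nu$ then
  holds for $n=0$, and \eqref{eq:contraction} carries it from $n$ to $n+1$.
  Therefore $Y(1,1)\le Y(k_n,r_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  After a translation, it suffices to bound $f$ near the origin, assumed to lie
  in $\Omega$. For $\sigma>0$ and $K\ge1$ put
  \[
    \Theta=K^{2-p},\qquad R=\sigma K^{1-m/p},\qquad
    \tau=\Theta R^p=\sigma^pK^{2-m},\qquad z_0=(\tau/2,0,0).
  \]
  Then $Q_{\Theta,R}(z_0)$ is a neighbourhood of the origin. As $R\le\sigma$ and
  $\tau\le\sigma^p$, we can fix $\sigma$ so small that the cylinders
  $Q=Q_{\Theta,2R}(z_0)$ lie in one compact set $V\subset\Omega$ for all $K\ge1$.
  We have
  \[
    K^m|Q|=|Q_{1,2}|\,K^m\tau^{d+1}R^{2d}
    =|Q_{1,2}|\,\sigma^{p(d+1)+2d}K^\kappa .
  \]
  This stays bounded below as $K\to\infty$, whereas $\int_V(f-K)_+^m\to0$. For
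  large $K$, Theorem~\ref{thm:intrinsic} therefore applies to $f-K$, and
  $f\le2K$ almost everywhere in $Q_{\Theta,R}(z_0)$.
\end{proof}

\section{Unbounded subsolutions}\label{sec:examples}

The lower threshold in \eqref{eq:range} is the parabolic threshold
$\frac{2N}{N+2}$ with $N=2d$. Our example below it is modelled on the
Barenblatt-type singular solutions of the parabolic theory; see
\cite{DiB,BDGL}. The upper threshold has a different cause: a subsolution can
be fed through the velocity boundary on a very small set of $(t,x)$. We write
$\Delta_pg=\nabla_v\cdot(|\nabla_vg|^{p-2}\nabla_vg)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  \textbf{Case 1: $p>2+\frac2d$.}
  On $\R\times\R^d\times B_1$ let
  \[
    \phi=(2+v_1-t^2-|x|^2)_+,\qquad\sigma=\frac{p-1}{p-2}>1,\qquad
    g=M\phi^\sigma .
  \]
  The function $g$ is $\C^1$ and vanishes for $t^2+|x|^2\ge3$. Because
  $(\sigma-1)(p-1)=\sigma$, its flux is the $\C^1$ field
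  $(M\sigma)^{p-1}\phi^\sigma e_1$. For large $M$,
  \[
    \T g\le5M\sigma\phi^{\sigma-1}
    \le(M\sigma)^{p-1}\sigma\phi^{\sigma-1}=\Delta_pg .
  \]
  Define $K_j$ by $K_j^{p-2}=10\cdot2^j$. The functions
  \[
    g_j(t,x,v)=K_j\,g\bigl(K_j^{p-2}(t-2^{-j}),K_j^{p-2}x,v\bigr),\qquad j\ge1,
  \]
  are subsolutions with disjoint supports in time. Each of
  $\norm{g_j}_{\L^\infty_t\L^2_{x,v}}^2$, $\norm{g_j}_{\L^p}^p$ and
  $\norm{\nabla_vg_j}_{\L^p}^p$ is a constant multiple of $K_j^{2-d(p-2)}$, which
  is summable. So $f=\sum_jg_j$ lies in the energy class, and its flux is the sum
  of the fluxes, convergent in $\L^{p'}$. Thus $f$ is a subsolution. It is
  essentially unbounded near the origin, since $g_j$ is continuous and
  $g_j(2^{-j},0,0)\to\infty$.

  \textbf{Case 2: $1<p<\frac{2d}{d+1}$.}
  Now $\sigma:=\frac p{2-p}<d$. Let
  \[
    P=|x|^{p'}+|v|^{p'},\qquad G=P^{-\sigma/p'} .
  \]
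  Both $G^2$ and $|\nabla_{x,v}G|^p$ are homogeneous of degree $-2\sigma>-2d$.
  Hence $G\in\L^2_\loc\cap\H^{1,p}_\loc(\R^{2d})$, and the following pointwise
  computations also hold in distributions. From $(G/P)^{p-1}=G$ we get
  $|\nabla_vG|^{p-2}\nabla_vG=-\sigma^{p-1}Gv$. As $v\cdot\nabla_vG\le0$ and
  $|v||x|^{p'-1}\le P$,
  \[
    \Delta_pG\ge-d\sigma^{p-1}G,\qquad|v\cdot\nabla_xG|\le\sigma G .
  \]
  With $M=\sigma+d\sigma^{p-1}$, the function $f=(1-Mt)G$ therefore satisfies
  \[
    \T f\le(\sigma-M)G=-d\sigma^{p-1}G\le\Delta_pf
    \qquad\text{in }(0,1/M)\times B_1\times B_1 .
  \]
  It is nonnegative, lies in the energy class, and is unbounded near $x=v=0$.
\end{proof}

\end{document}
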